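\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Reverse duality for the open ASEP\\ with arbitrary boundary rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
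\maketitle

\begin{abstract}
Sch\"utz's reverse duality between the open asymmetric simple exclusion process (ASEP) and an exclusion process of $N$ shocks requires two constraints on the boundary rates. We remove both. For arbitrary rates, Bernoulli shock measures intertwine the open ASEP with a Markov process of marked shocks, whose positions form an autonomous reversible exclusion process. We also construct, for all rates, a finite Markov dual with nondegenerate Bernoulli measures and an explicit similarity transformation to a signed shock generator in detailed balance. We then determine when a duality of this kind can reduce the size of the problem. On $L$ sites, the least number of states of a Markov dual based on product measures is of order $L^N$ if the ratio of the boundary fugacities is the $N$th power of the ratio of the hopping rates. For all other rates it is exponential in $L$.
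\end{abstract}

\section{Introduction}

A duality transfers questions about one Markov process to another. It is most useful when the second process has few particles or is reversible. For the ASEP with two open boundaries such relations are scarce \cite{Ohk}. Barraquand and Corwin \cite{BC} found one under Liggett's condition on the boundary rates, with a dual operator that is not a Markov generator. Sch\"utz \cite{Sch} proposed to transport measures instead of expectations and called this \emph{reverse duality}. He proved that Bernoulli measures with $N$ shocks evolve under the open ASEP like $N$ exclusion particles between reflecting walls, provided that the boundary rates lie on a manifold $\cB^1_N$ of codimension two. It is contained in the hypersurface $\cB_N$ on which the matrix product ansatz has an $(N+1)$-dimensional representation \cite{MS}.

Random walking shocks go back to \cite{BS,KJS,BFKR}. Further dualities for one shock are given in \cite{Sch2}, and the invariant measure on $\cB_N$ is expanded in shock measures in \cite{JM,NS}. The closest recent work is that of Bal\'azs \cite{Bal}. He shows that on $\cB_N$ the $N$ second class particles of a two-species ASEP perform the shock exclusion process, if a reservoir is switched off whenever one of them occupies the adjacent site. All of these results need a constraint on the rates. For symmetric exclusion, in contrast, arbitrary reservoirs can be mapped to equilibrium ones \cite{FGK,FGLV}. An extension of the approach of \cite{FGK} to the ASEP with general boundary rates is posed as a problem in \cite{Sch}.

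Here no constraint is imposed. We let shocks be created at one boundary, and we let each of them carry an occupation variable. This gives a Markov dual for all rates (Theorem \ref{T:marked}). A second Markov dual, also valid for all rates, uses only densities strictly between $0$ and $1$ (Theorem \ref{T:level}). If signed boundary rates are admitted, the shock measures of \cite{Sch} themselves form a basis in which the generator satisfies detailed balance (Theorem \ref{T:sim}). Theorem \ref{T:opt} is a converse that covers \emph{all} families of product measures. A bounded number of shocks, or a polynomial number of dual states, is possible exactly on the hypersurfaces $\cB_N$. Off these hypersurfaces, no Markov dual for a large system can use only increasing density profiles.

Sec.~2 introduces the processes and the measures. The theorems are stated and discussed in Sec.~3 and proved in Sec.~4.

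\section{Definitions}

\subsection{Duality and reverse duality}

Let $W$ be the intensity matrix of a finite Markov chain. Let $(\mu^\xi)$ be a finite nonempty family of probability measures on its state space, and let $S$ be the matrix with rows $\mu^\xi$.

\begin{df}
The family is \emph{closed} if
\begin{equation}\label{int}
SW=QS
\end{equation}
for some real matrix $Q$. If $Q$ is an intensity matrix, the chain it generates is a \emph{Markov dual} with respect to the family.
\end{df}

For a Markov dual with transition probabilities $P$, exponentiating \eqref{int} shows that the law at time $t$ of the chain started from $\mu^\xi$ is
\begin{equation}\label{evol}
\mu^\xi(t)=\sum_{\xi'}P(\xi',t|\xi,0)\,\mu^{\xi'} .
\end{equation}
Reverse duality is defined in \cite{Sch} by $RW=\tilde Q^TR$, and \eqref{int} is its intertwining form. Indeed, on a recurrent class of $Q$ with invariant measure $\pi$, \eqref{int} is this relation for $R=\mathrm{diag}(\pi)S$ and the time reversal $\tilde Q$ of $Q$. Conversely, a reverse duality whose rows are positive multiples of probability measures yields a Markov dual after the rows are normalized.

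\subsection{ASEP with open boundaries}

\subsubsection{Generator and currents}

Configurations are $\eta\in\{0,1\}^\Lambda$ with $\Lambda=\{1,\dots,L\}$ and $L\ge2$. Particles jump to empty neighbouring sites, with rate $r$ to the right and $\ell$ to the left. They enter and leave at site $1$ with rates $\alpha$ and $\gamma$, and at site $L$ with rates $\delta$ and $\beta$. As in \cite{Sch}, all six rates are positive and $r\ne\ell$. By exchanging particles and holes we may assume $r>\ell$, and we put $q=\sqrt{r/\ell}$. From now on $W$ is the intensity matrix of this process and $\mu^*$ is its unique invariant measure.

The mean currents in a product measure are given by
\begin{align*}
j(a,b)&=ra(1-b)-\ell(1-a)b, & j(a)&=j(a,a)=(r-\ell)a(1-a),\\
j^-(a)&=\alpha(1-a)-\gamma a, & j^+(a)&=\beta a-\delta(1-a).
\end{align*}
After division by $a(1-a)$, the function $j^-$ decreases from $\infty$ to $-\infty$ on $(0,1)$, and $j^+$ increases from $-\infty$ to $\infty$. Hence there are unique \emph{boundary densities} $\rho_\pm\in(0,1)$ such that, for $0<a<1$,
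\begin{equation}\label{sign}
\mathrm{sgn}\big(j^-(a)-j(a)\big)=\mathrm{sgn}(\rho_--a),\qquad
\mathrm{sgn}\big(j(a)-j^+(a)\big)=\mathrm{sgn}(\rho_+-a).
\end{equation}
The fugacity of a density $\rho$ is $z=\rho/(1-\rho)$, and it carries the same indices as $\rho$. Since $j^\pm(\rho_\pm)=j(\rho_\pm)>0$,
\begin{equation}\label{ineq}
z_-<\alpha/\gamma,\qquad \delta/\beta<z_+ .
\end{equation}
The manifolds of \cite{Sch} are
\[
\cB_N:\ z_+=q^{2N}z_-,\qquad\qquad
\cB_N^1:\ z_+=q^{2N}z_-\ \text{ and }\ \delta/\beta=q^{2(N-1)}\alpha/\gamma .
\]
We allow $N=0$ in $\cB_N$.

\subsubsection{Invariant matrix product measures}

We write functions of the configuration as homogeneous noncommutative polynomials. The letters $\sD$ and $\sE$ stand for $\eta_k$ and $1-\eta_k$, and successive letters refer to successive sites. Put
\[
\sC=\sD+\sE,\qquad \sJ=r\sD\sE-\ell\sE\sD,\qquad \sK=\sE\sD-\sD\sE .
\]
Thus $\sC$ is the constant $1$ on one site, $\sJ$ is the current across a bond, and $\sK$ is $\eta_{k+1}-\eta_k$. For $X$ of degree $L$, let $\ev X$ be its stationary expectation in the system with $L$ sites, and let $J_L$ be the stationary current of that system.

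We use the following result \cite{DEHP,USW}. For $z_+<z_-$ there are matrices $D,E$ and vectors $\langle v_-|$, $\ket{v_+}$ with
\[
rDE-\ell ED=D+E,\quad \langle v_-|(\alpha E-\gamma D)=\langle v_-|,\quad (\beta D-\delta E)\ket{v_+}=\ket{v_+},
\]
such that $\ev X=\langle v_-|X(D,E)\ket{v_+}/Z_L$, where $Z_L=\langle v_-|(D+E)^L\ket{v_+}\neq0$. Then $J_L=Z_{L-1}/Z_L$. Whenever the left-hand side has degree $L$, it follows that
\begin{align}
\ev{X\sJ Y}&=J_L\ev{X\sC Y},\label{mb}\\
\ev{(\alpha\sE-\gamma\sD)Y}&=J_L\ev Y,\label{ml}\\
\ev{X(\beta\sD-\delta\sE)}&=J_L\ev X.\label{mr}
\end{align}
Stationary expectations are rational functions of the rates, with no poles at positive rates. Since \eqref{mb}--\eqref{mr} hold on an open set, they hold for all positive rates.

\subsection{Shocks in the ASEP}

For $i\in\Z$ define densities $\rho_i$ and $\rho_i^\star$ by
\[
z_i=q^{2i}z_-,\qquad z_i^\star=q^{2(i-1)}\alpha/\gamma .
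\]
By \eqref{ineq}, $\rho_i^\star>\rho_{i-1}$.

\begin{df}
Let $\bx=\{x_1<\dots<x_n\}\subset\Lambda$ with $0\le n\le L$, and let $\bs\in[0,1]^n$. The \emph{shock measure} $\mu^{\bx,\bs}$ is the product measure with density $s_i$ at $x_i$, and with density $\rho_i$ at each site outside $\bx$ that has exactly $i$ points of $\bx$ to its left. We write $\mu^\bx$ when $s_i=\rho_i^\star$ for all $i$.
\end{df}

The measures $\mu^\bx$ are those of \cite{Sch}. More generally, we say that a product measure has \emph{at most $n$ shocks} if one can delete at most $n$ sites so that its density is constant on each remaining interval. No condition is placed on the values of the densities.

In the \emph{shock exclusion process} \cite{BS,Sch}, the $i$th point of $\bx$ jumps to the left and to the right with rates
\[
d_i^\ell=r\rho_{i-1}+\ell(1-\rho_{i-1}),\qquad d_i^r=r(1-\rho_i)+\ell\rho_i ,
\]
provided that the target lies in $\Lambda\setminus\bx$. We call its intensity matrix $Q^0$. The mismatch between $n$ shocks and the right reservoir is
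\[
\Delta_n=j(\rho_n)-j^+(\rho_n).
\]
By \eqref{sign} it has the sign of $z_+-z_n$. In particular it vanishes exactly on $\cB_n$.

\subsection{Dual processes}

\begin{df}[Marked shock process]\label{D:marked}
Fix $0\le\eps\le\min\{\beta,\delta\}$. A state is a set $\bx$ of $n$ shocks together with marks $\bz\in\{0,1\}^n$. The transitions are as follows.
\begin{itemize}
\item[(a)] The shocks move according to $Q^0$ and keep their marks.
\item[(b)] If $x_{i+1}=x_i+1$, then $(\zeta_i,\zeta_{i+1})$ changes from $(1,0)$ to $(0,1)$ with rate $r$, and back with rate $\ell$.
\item[(c)] If $1\in\bx$, then $\zeta_1$ changes from $0$ to $1$ with rate $\alpha$, and back with rate $\gamma$.
\item[(d)] If $L\in\bx$, then $\zeta_n$ changes from $0$ to $1$ with rate $\delta-\eps\rho_{n-1}$, and back with rate $\beta-\eps(1-\rho_{n-1})$. This shock is removed with rate $\eps$.
\item[(e)] If $L\notin\bx$, a shock is created at $L$ with rate $c_n=\Delta_n/(\zeta-\rho_n)\ge0$. Its mark $\zeta$ is $1$ if $\Delta_n>0$ and $0$ otherwise.
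\end{itemize}
\end{df}

\begin{df}[Level process]\label{D:level}
A state is $\bh\in\Z^L$, and $\nu^\bh$ is the product measure with density $\rho_{h_k}$ at site $k$. Put $\chi_k=1$ if $h_{k+1}\neq h_k+1$, and $\chi_k=0$ otherwise. If $\chi_k=1$, the pair $(h_k,h_{k+1})=(m,n)$ jumps to $(n-1,m+1)$ with rate
\[
\lambda_{mn}=d^\ell_{m+1}\,\frac{\rho_n-\rho_m}{\rho_{n-1}-\rho_m}\ \ge 0 .
\]
Further, with $a=\rho_{h_k}$, let
\[
F_k=\begin{cases}
j^-(a)-\chi_1\,j(a), & k=1,\\
(\chi_{k-1}-\chi_k)\,j(a), & 1<k<L,\\
\chi_{L-1}\,j(a)-j^+(a), & k=L.
\end{cases}
\]
If $F_k\ne0$ and $\sigma=\mathrm{sgn}\,F_k$, then $h_k$ jumps to $h_k+\sigma$ with rate $F_k/(\rho_{h_k+\sigma}-\rho_{h_k})>0$.
\end{df}

\begin{df}[Signed shock generator]
The matrix $\hat Q$ is indexed by the subsets of $\Lambda$ and has zero row sums. It contains the jumps of $Q^0$. In addition, from a set of $n$ shocks it creates a shock at $L$ with rate $\hat c_n$ if $L\notin\bx$, and removes the shock at $L$ with rate $\hat\eps_n$ if $L\in\bx$, where
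\[
\hat c_n=\frac{\Delta_n}{\rho^\star_{n+1}-\rho_n},\qquad
\hat\eps_n=\frac{j^+(\rho_n^\star)}{\rho_n^\star-\rho_{n-1}} .
\]
These two rates may be negative. They have the signs of $z_+-z_n$ and $z_n^\star-\delta/\beta$, respectively.
\end{df}

\section{Reverse duality for the open ASEP}

The first three theorems hold for all $L\ge2$ and all boundary rates.

\begin{theo}\label{T:marked}
The marked shock process is a Markov dual of the open ASEP with respect to the measures $\mu^{\bx,\bz}$. The positions $\bx$ form a Markov chain by themselves. For $\eps>0$ this chain is reversible with respect to
\begin{equation}\label{pi}
\pi(\bx)=\eps^{-n}\prod_{i=1}^n c_{i-1}\big(d_i^r/d_i^\ell\big)^{x_i-L},\qquad n=|\bx|.
\end{equation}
On $\cB_N$ with $N\le L$, and for $\eps=0$, the process can be restricted to the $2^N\binom LN$ states with exactly $N$ shocks. The positions then perform the conservative shock exclusion process.
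\end{theo}

By \eqref{evol}, the ASEP started from a shock measure can be sampled at any time as follows. Run the dual, place the marks at the shock positions, and fill all other sites independently with densities $\rho_i$. In the same way $\mu^*$ is a convex combination of shock measures, in which the law of the positions is proportional to \eqref{pi}.

\begin{rem}
The marks evolve as an open ASEP whose bonds and reservoirs are switched on by contact. In the conservative case, the second equation of $\cB^1_N$ says that this inner process on $N$ sites is in equilibrium, with densities $\rho_i^\star$. Averaging over the marks then gives the duality of \cite{Sch}. The conservative case can also be viewed as the process of Bal\'azs \cite{Bal} with a mark attached to each second class particle. Rule (e) is what allows us to leave $\cB_N$.
\end{rem}

The marked measures are deterministic at the shock positions. This degeneracy can be avoided.

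\begin{theo}\label{T:level}
Every point of $\Z^L$ lies in a finite set that the level process cannot leave. On this set the level process is a Markov dual of the open ASEP with respect to the measures $\nu^\bh$, all of whose densities lie in $(0,1)$.
\end{theo}

The next theorem keeps the measures of \cite{Sch} unchanged. For $k\in\Lambda$ let $i$ be the number of points of $\bx$ strictly to the left of $k$, and put
\[
u_k(\eta,\bx)=\frac1{\rho^\star_{i+1}-\rho_i}\times
\begin{cases}\eta_k-\rho_i,&k\in\bx,\\ \rho^\star_{i+1}-\eta_k,&k\notin\bx.\end{cases}
\]

\begin{theo}\label{T:sim}
Let $S$ be the $2^L\times2^L$ matrix with rows $\mu^\bx$, $\bx\subset\Lambda$.
\begin{itemize}
\item[(i)] $S$ is invertible, with $(S^{-1})_{\eta\bx}=\prod_ku_k(\eta,\bx)$, and $SWS^{-1}=\hat Q$.
\item[(ii)] $\hat Q$ satisfies detailed balance with respect to
\[
\hat\pi(\bx)=\prod_{i=1}^n\hat c_{i-1}\big(d_i^r/d_i^\ell\big)^{x_i-L}\prod_{i=n+1}^L\hat\eps_i,\qquad n=|\bx| .
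\]
The sum $\hat Z=\sum_\bx\hat\pi(\bx)$ is not zero, and $\mu^*=\hat Z^{-1}\sum_\bx\hat\pi(\bx)\mu^\bx$.
\item[(iii)] If $\hat\pi$ has no zeros, then $U=S^{-1}\mathrm{diag}(\hat\pi)^{-1}$ satisfies the conventional duality relation $WU=U\hat Q^T$.
\end{itemize}
\end{theo}

\begin{rem}
On $\cB_N^1$ one has $\hat c_N=\hat\eps_N=0$, and the $N$-shock block of $\hat Q$ is the dual of \cite{Sch}. On $\cB_N$, part (ii) is an expansion of the kind found in \cite{JM,NS}. For constrained boundary fields, related product vectors and invariant subspaces occur in the Bethe ansatz literature \cite{CRS,ZKP,ZW}.

The whole matrix $\hat Q$ is an intensity matrix if and only if $\alpha\beta\ge\gamma\delta$ and $z_+\ge q^{2(L-1)}z_-$. For general rates, no similarity transformation can lead to a reversible intensity matrix. For $L=2$, $r=\alpha=\beta=1$ and $\ell,\gamma,\delta\to0$, the eigenvalues of $W$ tend to $0$, $-1$ and $-2\pm\mathrm i$, whereas a reversible chain has real spectrum.
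\end{rem}

Off the hypersurfaces $\cB_N$, the duals above are not smaller than the ASEP. The last theorem shows that an exponential size cannot be avoided there. Let $N$ be the index for which the rates lie on $\cB_N$, with $N=\infty$ if there is none. Let $M=L-m$ if $z_m^\star=\delta/\beta$ for some $m\in\Lambda$, and $M=\infty$ otherwise.

\begin{theo}\label{T:opt}
\begin{itemize}
\item[(i)] Let $L\ge2n+2$. A closed family of product measures with at most $n$ shocks exists if and only if $N\le n$. In that case there is such a family with a Markov dual.
\item[(ii)] Let $n_*=\min\{N,M,L\}$. The least cardinality $R_L$ of a closed family of product measures satisfies
\[
\sum_{k=0}^{n_*}\binom{\lfloor L/5\rfloor}{k}\ \le\ R_L\ \le\ \sum_{k=0}^{n_*}\binom Lk .
\]
\item[(iii)] Let $N=\infty$, and let $m\ge0$ be the least integer with $z_m>z_+$. If $L\ge2m+2$, there is no Markov dual with respect to any family of product measures with nondecreasing density profiles.
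\end{itemize}
\end{theo}

\begin{cor}\label{C:size}
Fix the rates and let $L\to\infty$. The least number of states of a Markov dual with respect to product measures is of exact order $L^N$ on $\cB_N$. For all other rates it eventually lies between $2^{\lfloor L/5\rfloor}$ and $2^L$.
\end{cor}

\begin{rem}
The condition on $L$ in (i) is sharp. For $L\le2n+1$ every product measure has at most $n$ shocks, as one sees by deleting the even sites, and the point masses form a closed family. We do not know the exact exponential rate in Corollary \ref{C:size}.

On $\cB_N^1$, \eqref{ineq} gives $z_{i-1}<z_i^\star<z_i$, so the measures of \cite{Sch} have nondecreasing profiles. By (iii), an extension to all rates must give up either this property or the positivity of the dual rates. Theorems \ref{T:marked} and \ref{T:level} do the former, and Theorem \ref{T:sim} does the latter.
\end{rem}

\section{Proofs}

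\subsection{Preliminaries}

We write measures as column vectors. Let $\ket a=(1-a,a)^T$ and $\ket{a,b}=\ket a\otimes\ket b$, and let $\ket{\bx,\bs}$ be the product vector of $\mu^{\bx,\bs}$. Let $\partial$ be the $2\times2$ matrix that maps every $\ket a$ to $\ket1-\ket0$, and let $\partial_k$ be its copy at site $k$. Then
\begin{equation}\label{shift}
\ket b-\ket a=(b-a)\,\partial\ket a .
\end{equation}
We have $W^T=w_1^-+\sum_{k=1}^{L-1}w_{k,k+1}+w_L^+$, where
\begin{align}
w^-\ket a&=j^-(a)\,\partial\ket a,\qquad w^+\ket a=-j^+(a)\,\partial\ket a,\label{wbd}\\
w\ket{a,b}&=j(a,b)\big(\ket{0,1}-\ket{1,0}\big)
=j(a,b)\big[\partial_2-\partial_1+(b-a)\partial_1\partial_2\big]\ket{a,b}.\label{wbulk}
\end{align}
The last equality follows from \eqref{shift}.

The function $j(a,b)$ is affine in each argument and vanishes at $(\rho_{i-1},\rho_i)$. Therefore
\begin{equation}\label{aff}
j(\rho_{i-1},s)=d_i^\ell(\rho_i-s),\qquad j(s,\rho_i)=d_i^r(s-\rho_{i-1}).
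\end{equation}
In particular $j(\rho_{i-1})=d_i^\ell(\rho_i-\rho_{i-1})$ and $j(\rho_i)=d_i^r(\rho_i-\rho_{i-1})$.

The first two identities below are a local form of the shock random walk of \cite{BS,BFKR}. They hold for every $s$, and their remainder terms do not act on the shock site.

\begin{lmm}\label{L:local}
For $s\in[0,1]$ and integers $i,m,n$ with $n\ne m+1$,
\begin{align}
w\ket{\rho_{i-1},s}&=d_i^\ell\big(\ket{s,\rho_i}-\ket{\rho_{i-1},s}\big)-j(\rho_{i-1})\,\partial_1\ket{\rho_{i-1},s},\label{locL}\\
w\ket{s,\rho_i}&=d_i^r\big(\ket{\rho_{i-1},s}-\ket{s,\rho_i}\big)+j(\rho_i)\,\partial_2\ket{s,\rho_i},\label{locR}\\
w\ket{\rho_m,\rho_n}&=\lambda_{mn}\big(\ket{\rho_{n-1},\rho_{m+1}}-\ket{\rho_m,\rho_n}\big)\notag\\
&\qquad+\big[j(\rho_n)\partial_2-j(\rho_m)\partial_1\big]\ket{\rho_m,\rho_n}.\label{locS}
\end{align}
\end{lmm}

\begin{proof}
By \eqref{shift},
\[
\ket{a',b'}-\ket{a,b}=\big[(a'-a)\partial_1+(b'-b)\partial_2+(a'-a)(b'-b)\partial_1\partial_2\big]\ket{a,b}.
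\]
We list the coefficients of $\partial_1$, $\partial_2$ and $\partial_1\partial_2$ on each right-hand side and compare them with \eqref{wbulk}. For \eqref{locL} and \eqref{locR} they are
\[
d_i^\ell(\rho_i-s)\cdot(-1,\,1,\,s-\rho_{i-1})\qquad\text{and}\qquad d_i^r(s-\rho_{i-1})\cdot(-1,\,1,\,\rho_i-s),
\]
which agree with \eqref{wbulk} by \eqref{aff}.

For \eqref{locS} put $a=\rho_m$, $b=\rho_n$ and $J=j(a,b)$. By \eqref{aff},
\[
J=d^\ell_{m+1}(\rho_{m+1}-b)=d_n^r(a-\rho_{n-1}).
\]
Hence $\lambda_{mn}(\rho_{n-1}-a)=d^\ell_{m+1}(b-a)$ and $\lambda_{mn}(\rho_{m+1}-b)=-d_n^r(b-a)$. The three coefficients are therefore
\[
d^\ell_{m+1}(b-a)-j(a)=-J,\qquad -d_n^r(b-a)+j(b)=J,\qquad J(b-a),
\]
as required.
\end{proof}

\begin{lmm}\label{L:master}
Let $|\bx|=n$, and let $A_\bx$ be the sum of those terms $w_1^-$, $w_{k,k+1}$, $w_L^+$ that act only on sites of $\bx$. Then
\begin{equation}\label{master}
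W^T\ket{\bx,\bs}=\sum_\by Q^0_{\bx\by}\ket{\by,\bs}+A_\bx\ket{\bx,\bs}+\mathbf 1_{\{L\notin\bx\}}\,\Delta_n\,\partial_L\ket{\bx,\bs}.
\end{equation}
\end{lmm}

\begin{proof}
On a bond with exactly one site in $\bx$, apply \eqref{locL} or \eqref{locR}. The difference terms are exactly the allowed jumps of $Q^0$. On a bond with no site in $\bx$ both densities equal some $\rho_i$, and by \eqref{wbulk} the bond acts as $j(\rho_i)(\partial_2-\partial_1)$.

So a site $k\notin\bx$ of density $\rho_i$ receives $+j(\rho_i)\partial_k$ from the bond on its left and $-j(\rho_i)\partial_k$ from the bond on its right. For $1<k<L$ these terms cancel. For $k=1$ we have $i=0$, and the missing bond is replaced by $j^-(\rho_0)\partial_1=j(\rho_0)\partial_1$, so they cancel again. For $k=L$ we have $i=n$, and the missing bond is replaced by $-j^+(\rho_n)\partial_L$. This leaves $\Delta_n\partial_L$.
\end{proof}

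\subsection{Reverse duality for arbitrary rates}

\subsubsection{Proof of Theorem \ref{T:marked}}

Take $\bs=\bz\in\{0,1\}^n$ in \eqref{master}. The first term is transition (a). The sites of $\bx$ have deterministic occupations, so the bond terms and the left boundary term of $A_\bx$ are transitions (b) and (c). For the right boundary term put $\rho=\rho_{n-1}$ and write
\begin{align*}
w^+\ket0&=(\delta-\eps\rho)\big(\ket1-\ket0\big)+\eps\big(\ket\rho-\ket0\big),\\
w^+\ket1&=\big(\beta-\eps(1-\rho)\big)\big(\ket0-\ket1\big)+\eps\big(\ket\rho-\ket1\big).
\end{align*}
Replacing the last factor of $\ket{\bx,\bz}$ by $\ket{\rho_{n-1}}$ removes the shock at $L$, so this is (d). Finally, $\Delta_n\partial\ket{\rho_n}=c_n(\ket\zeta-\ket{\rho_n})$ by \eqref{shift}, which is (e). All rates are nonnegative, and \eqref{int} follows.

The rates at which $\bx$ changes do not depend on $\bz$, so $\bx$ is a Markov chain. A step of shock $i$ to the right multiplies \eqref{pi} by $d_i^r/d_i^\ell$. The creation of shock $n+1$ at $L$ multiplies it by $c_n/\eps$. This is detailed balance. On $\cB_N$ we have $c_N=0$, so for $\eps=0$ a state with $N$ shocks can neither gain nor lose one. \qed

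\subsubsection{Proof of Theorem \ref{T:level}}

Apply $W^T$ to $\nu^\bh$. A bond with $\chi_k=0$ contributes nothing, because $j(\rho_m,\rho_{m+1})=0$. On the other bonds use \eqref{locS}, and at the boundaries use \eqref{wbd}. The result is the sum of the pair jumps of Definition \ref{D:level} and of $\sum_kF_k\partial_k\nu^\bh$. By \eqref{shift}, $F_k\partial_k\nu^\bh$ is the single-site jump of that definition. It remains to confine the process to a finite set.

Put $g_k=h_k-k$. A pair jump interchanges $g_k$ and $g_{k+1}$, and $\chi_k=0$ means $g_k=g_{k+1}$. So a single-site jump at $1<k<L$ is possible only if the value $g_k$ occurs at least twice. As $h_k\to\infty$, the boundary terms $F_1$ and $F_L$ tend to $-\gamma$ and $-\beta$. As $h_k\to-\infty$, they tend to $\alpha$ and $\delta$. Choose an integer $G$ so large that a single-site jump at $1$ or $L$ never raises a value $g_k\ge G$ and never lowers a value $g_k\le-G$. Choose it also so that the given point has $|g_k|\le G$ for all $k$.

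Let $\mathcal H$ be the set of states such that, for each $1\le i\le L$, at most $L-i$ of the $g_k$ are $\ge G+i$ and at most $L-i$ of them are $\le-G-i$. This set contains the given point. It is finite by the case $i=L$, and it is preserved by pair jumps.

A jump of one value from $v$ to $v+1$ can endanger only the upper condition with $G+i=v+1$. Then $v\ge G$, so the jump is not at a boundary site, and the value $v$ is repeated. Before the jump at most $L-i+1$ values are $\ge v$. One of them remains equal to $v$, so afterwards at most $L-i$ values are $\ge v+1$. Downward jumps are treated in the same way. \qed

\subsubsection{Proof of Theorem \ref{T:sim}}

(i) Take $s_i=\rho_i^\star$ in \eqref{master}. Since $j(\rho_i^\star,\rho_{i+1}^\star)=0$ and $j^-(\rho_1^\star)=0$, only the right boundary term of $A_\bx$ survives. By \eqref{wbd} and \eqref{shift},
\[
w^+\ket{\rho_n^\star}=\hat\eps_n\big(\ket{\rho_{n-1}}-\ket{\rho_n^\star}\big),\qquad
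\Delta_n\partial\ket{\rho_n}=\hat c_n\big(\ket{\rho^\star_{n+1}}-\ket{\rho_n}\big).
\]
Hence $SW=\hat QS$.

The expectation of $\prod_ku_k(\cdot,\bx)$ under $\mu^\by$ factorizes over the sites. If $\by=\bx$, every factor is $1$. Otherwise consider the first site at which $\bx$ and $\by$ differ. Both sets have the same number $i$ of points to its left, so the factor at this site is $0$. This proves the formula for $S^{-1}$.

(ii) Detailed balance holds for jumps as before, and for $L\notin\bx$ we have $\hat\pi(\bx)\hat c_n=\hat\pi(\bx\cup\{L\})\hat\eps_{n+1}$. We check that $\hat\pi$ is not identically zero. At most one rate $\hat c_N$ and at most one rate $\hat\eps_m$ vanish. The first excludes the sets with $|\bx|>N$, and the second excludes those with $|\bx|<m$. If both vanish, \eqref{ineq} gives
\[
z_{m-1}<z_m^\star=\delta/\beta<z_+=z_N ,
\]
so $m\le N$ and some sets remain. Now $\hat\pi\hat Q=0$, so $\hat\pi S$ is a left null vector of $W$. It is nonzero by (i). It is therefore a nonzero multiple of $\mu^*$, and its total mass is $\hat Z$.

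(iii) Combine $WS^{-1}=S^{-1}\hat Q$ with $\hat Q\,\mathrm{diag}(\hat\pi)^{-1}=\mathrm{diag}(\hat\pi)^{-1}\hat Q^T$. \qed

\subsection{Optimality}

\subsubsection{Correlations of gradients}

In the matrix algebra the commutator $\sK$ plays the role of a second class particle \cite{DJLS,Uch}. We use this idea to show that certain stationary correlations do not vanish. In the free algebra,
\[
r\sD\sK-\ell\sK\sD=\sJ\sD-\sD\sJ,\qquad r\sK\sE-\ell\sE\sK=\sE\sJ-\sJ\sE .
\]
Since $\sC\sD-\sD\sC=\sE\sC-\sC\sE=\sK$, relation \eqref{mb} gives, in degree $L$,
\begin{equation}\label{mk}
\ev{X(r\sD\sK-\ell\sK\sD)Y}=\ev{X(r\sK\sE-\ell\sE\sK)Y}=J_L\ev{X\sK Y}.
\end{equation}

Suppose that $J_L=0$. Then \eqref{mb} and \eqref{ml} determine $\mu^*$ to be the product measure with densities $\rho_1^\star<\dots<\rho_L^\star$, and \eqref{mr} gives $z_L^\star=\delta/\beta$. We refer to this as the \emph{zero-current case}.

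\begin{lmm}\label{L:K}
Let $0\le 2k\le L$. Let $\mathcal W_{L,k}$ be the set of words of degree $L$ in the letters $\sD,\sE,\sK$ that contain $\sK$ exactly $k$ times.
\begin{itemize}
\item[(a)] The numbers $\ev X$, $X\in\mathcal W_{L,k}$, are all positive, all negative or all zero.
\item[(b)] There are rates $\alpha_k,\gamma_k>0$ with left boundary density $\rho_k$ and the following property. For $L\ge2k+2$, the functional $Y\mapsto\ev{\sK^kY}$ is a multiple of the invariant measure of the open ASEP on $L-2k$ sites with boundary rates $\alpha_k,\gamma_k,\beta,\delta$.
\item[(c)] If $k\le N$, the numbers in (a) are not zero.
\end{itemize}
\end{lmm}

\begin{proof}
(a) Order the letters by $\sD>\sK>\sE$ and consider the following irreducible chain on $\mathcal W_{L,k}$. Distinct neighbouring letters are interchanged with rate $r$ if the larger one is on the left, and with rate $\ell$ otherwise. The first and the last letter, if different from $\sK$, flip with the boundary rates of the ASEP.

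Give $\sD,\sK,\sE$ the charges $1,0,-1$. For a word $X$ let $t_p$ be $J_L$ times the charge of its $p$th letter times the expectation of the word with that letter deleted. By \eqref{mb} and \eqref{mk}, the net flow of the signed measure $\ev\cdot$ into $X$ through interchanges at positions $p,p+1$ is $t_{p+1}-t_p$. By \eqref{ml} and \eqref{mr}, the flows through the two boundaries are $t_1$ and $-t_{L-k}$. These terms add up to zero. So $\ev\cdot$ is invariant, and hence it is a multiple of a strictly positive probability vector.

(b) Starting from $(\alpha_0,\gamma_0)=(\alpha,\gamma)$, define
\[
\theta_k=(1+\alpha_k/\ell+\gamma_k/r)^{-1},\qquad
\alpha_{k+1}=\theta_kq^2\alpha_k,\qquad \gamma_{k+1}=\theta_kq^{-2}\gamma_k .
\]
By \eqref{mk},
\begin{multline*}
\ev{\sK^{k+1}(\alpha_{k+1}\sE-\gamma_{k+1}\sD)Y}\\
=\theta_k\Big[\ev{\sK^k(\alpha_k\sE-\gamma_k\sD)\sK Y}+J_L\Big(\frac{\alpha_k}\ell+\frac{\gamma_k}r\Big)\ev{\sK^{k+1}Y}\Big].
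\end{multline*}
Induction from \eqref{ml} gives $\ev{\sK^k(\alpha_k\sE-\gamma_k\sD)Y}=J_L\ev{\sK^kY}$. The telescoping argument of (a), applied to the letters of $Y$, now proves the invariance.

The left boundary density is $\rho_k$ if and only if $\alpha_k(1+z_k^{-1})-\gamma_k(1+z_k)=r-\ell$. This holds for $k=0$. If it holds for $k$, then the left-hand side for $k+1$ equals
\[
\theta_k\big[r-\ell+\alpha_k(q^2-1)+\gamma_k(1-q^{-2})\big]=r-\ell .
\]

(c) Among the pairs $(L,k)$ for which the numbers vanish, choose one with the least $k$ and then the least $L$. Clearly $k\ge1$, and we must show that $N<k$.

In the zero-current case $\ev{\sK^k\sC^{L-2k}}=\prod_{i\le k}(\rho^\star_{2i}-\rho^\star_{2i-1})>0$. Hence $J_L\ne0$. If $L>2k$, then \eqref{mr} shows that the numbers vanish for $(L-1,k)$, which contradicts minimality. So $L=2k$ and $\ev{\sK^k}=0$.

By (a) and the minimality of $k$, the functional $Y\mapsto\ev{\sK^{k-1}Y}$ on two sites is not zero. By (b) it is a multiple of the invariant measure $p$ of the two-site ASEP with left rates $\alpha'=\alpha_{k-1}$ and $\gamma'=\gamma_{k-1}$. The equation $\ev{\sK^k}=0$ says that $p(01)=p(10)$. The balance equations at $00$ and $11$ then read
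\[
(\alpha'+\delta)\,p(00)=(\gamma'+\beta)\,p(01),\qquad (\gamma'+\beta)\,p(11)=(\alpha'+\delta)\,p(01).
\]
Thus $p(00)p(11)=p(01)p(10)$, and $p$ is a product measure with a constant density $\rho$. Its three currents agree, so $\alpha'(1-\rho)-\gamma'\rho=j(\rho)=j^+(\rho)$. Therefore $\rho_{k-1}=\rho=\rho_+$, that is, $N=k-1$.
\end{proof}

\subsubsection{Proof of Theorem \ref{T:opt}}

If $\mu$ belongs to a closed family, then $\mu e^{tW}$ lies in the linear span of the family for all $t$. So does its limit $\mu^*$. If there is a Markov dual, then $\mu^*$ lies in the convex hull of the family, by \eqref{evol}.

\medskip\noindent
(i) If $N\le n$, Theorem \ref{T:marked} provides the family and its Markov dual. Conversely, consider a product measure with at most $n$ shocks. One of the $n+1$ pairs of sites $\{1,2\},\dots,\{2n+1,2n+2\}$ contains no deleted site, so the two densities on this pair are equal. The function
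\[
\sK^{n+1}\sC^{L-2n-2}=\prod_{i=1}^{n+1}(\eta_{2i}-\eta_{2i-1})
\]
therefore has mean zero. If a closed family of such measures exists, this function has mean zero under $\mu^*$ as well. Lemma \ref{L:K}(a) and (c) give $n+1>N$.

\medskip\noindent
(ii) By Theorem \ref{T:sim}, the family of all $\mu^\bx$ is closed. So is the subfamily with $|\bx|\le N$ if $N<L$, because $\hat c_N=0$. So is the subfamily with $|\bx|\ge L-M$ if $M<L$, because $\hat\eps_{L-M}=0$. This proves the upper bound.

For the lower bound, divide the first $5b$ sites into $b=\lfloor L/5\rfloor$ cells of five consecutive sites. For $I\subset\{1,\dots,b\}$ we define two functions. The function $f_I$ depends only on the centres of the cells. It is the product of $\sE$ at the centres of the cells in $I$ and of $\sD$ at the other centres. The function $g_I$ depends only on the remaining sites. It is the product, over the cells in $I$, of
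\[
\sJ\bullet\sD\sC-\sC\sD\bullet\sJ ,
\]
where $\bullet$ stands for the centre and the other symbols occupy the two sites on either side of it.

Consider the matrix $\Gamma_{II'}=\ev{g_If_{I'}}$, indexed by the sets with at most $n_*$ elements. Under a product measure $g_I$ and $f_{I'}$ are independent, so the corresponding matrix has rank at most one. Since $\mu^*$ is a linear combination of $R_L$ product measures,
\[
\operatorname{rank}\Gamma\le R_L .
\]

We now compute $\Gamma$. Take a cell in $I$, and let $\mathsf X\in\{\sD,\sE\}$ be the letter that $f_{I'}$ places at its centre. Relation \eqref{mb} shortens the system by one site and produces the stationary current as a factor. It replaces the content of the cell by
\[
\sC\mathsf X\sD\sC-\sC\sD\mathsf X\sC=
\begin{cases}0,&\mathsf X=\sD,\\ \sC\sK\sC,&\mathsf X=\sE.\end{cases}
\]
Hence $\Gamma_{II'}=0$ unless $I\subset I'$. On the diagonal, with $k=|I|$,
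\[
\Gamma_{II}=J_LJ_{L-1}\cdots J_{L-k+1}\,\ev{X_I},
\]
where $X_I$ is a word of degree $L-k$ in $\sC,\sD,\sK$ with exactly $k$ letters $\sK$. Since $k\le M$, none of the lengths $L-k+1,\dots,L$ is in the zero-current case, so the currents are not zero. Since $k\le N$ and $X_I$ is a sum of words of $\mathcal W_{L-k,k}$, Lemma \ref{L:K} gives $\ev{X_I}\ne0$. Ordered by cardinality, $\Gamma$ is thus triangular with nonzero diagonal. Its rank is $\sum_{k\le n_*}\binom bk$.

\medskip\noindent
(iii) Suppose that $\mu^*$ is a convex combination of product measures with profiles $a_1\le\dots\le a_L$. Multiply the weight of each of them by $\prod_{i\le m}(a_{2i}-a_{2i-1})\ge0$ and discard the first $2m$ sites. This gives the functional $Y\mapsto\ev{\sK^mY}$. By Lemma \ref{L:K}, it is a nonzero multiple of the invariant measure of an open ASEP on $L-2m\ge2$ sites with boundary densities $\rho_m$ and $\rho_+$. That measure is therefore again a convex combination of product measures with nondecreasing profiles.

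Let $a\le a'$ be the first two densities and $b'\le b$ the last two. Denote the average over the combination by a bar, and the stationary current by $J$. The function $j(\cdot,\cdot)$ increases in its first argument and decreases in its second, and $j(\cdot)$ is concave. Hence
\begin{align*}
\alpha_m(1-\bar a)-\gamma_m\bar a&=J=\overline{j(a,a')}\le\overline{j(a)}\le j(\bar a),\\
j^+(\bar b)&=J=\overline{j(b',b)}\le\overline{j(b)}\le j(\bar b).
\end{align*}
By \eqref{sign} for this process, $\rho_m\le\bar a\le\bar b\le\rho_+$. This contradicts the choice of $m$. \qed

\subsubsection{Proof of Corollary \ref{C:size}}

For fixed rates, the equation $z_m^\star=\delta/\beta$ has at most one solution $m$, and it does not depend on $L$. So $M\ge L/5$ for large $L$. Theorem \ref{T:opt}(ii) then gives the lower bounds $\binom{\lfloor L/5\rfloor}N$ on $\cB_N$ and $2^{\lfloor L/5\rfloor}$ elsewhere. On $\cB_N$, Theorem \ref{T:marked} gives a Markov dual with $2^N\binom LN$ states. For all rates, the ASEP is its own Markov dual with respect to the $2^L$ point masses. \qed

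\end{document}
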